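\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
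\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tors}{\mathrm{tors}}

\title{A short proof of the Gabber--Li bound on crystalline torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber and Li proved that, for a smooth proper formal scheme over a $p$-adic
ring of integers, the exponent of crystalline torsion exceeds that of \'etale
torsion by at most a constant determined by the degree and the ramification
index. We give a short proof, which iterates the Frobenius on Breuil--Kisin
cohomology and reads off one coefficient of a polynomial.
With one more lemma, the same argument yields a smaller constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discretely valued extension $K$ of
$\mathbb{Q}_p$, with perfect residue field $k$ and absolute ramification
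index $e$. Write $W = W(k)$, and let $C$ be a completed algebraic closure
of $K$. For a smooth proper formal scheme $\cX$ over $\cO_K$, we compare the
torsion in $\rH^i_{\crys}(\cX_k/W)$ with the torsion in
$\rH^i_{\et}(\cX_C,\Zp)$.

The two have the same elementary divisors when $ei < p-1$, by Min's extension
\cite{Min21} of work of Caruso \cite{Car08}. For arbitrary $e$ and $i$,
Bhatt--Morrow--Scholze showed that the length of the crystalline torsion is at
least that of the \'etale torsion, and can be larger
\cite[Theorem 1.1 and Section 2]{BMS1}. A bound in the opposite direction was
found by Gabber and Li. It concerns the \emph{exponent} $\exp(T)$ of a torsion
module $T$, the least $m \geq 0$ with $p^m T = 0$.

\begin{theorem}[{\cite[Theorem 1.2]{GL25}; Theorem \ref{main} below}]
\label{intro main}
For each $i>0$ we have
\[
\exp\bigl(\rH^i_{\crys}(\cX_k/W)_{\tors}\bigr) \leq
\exp\bigl(\rH^i_{\et}(\cX_C,\Zp)_{\tors}\bigr) + c(e,i),
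\]
where the constant $c(e,i)$ depends on $e$ and $i$ alone.
\end{theorem}

Their proof, the only earlier one known to us, uses the structure theory of
Breuil--Kisin modules to cut the crystalline torsion into four pieces.
One piece is controlled by \'etale cohomology. The other three are controlled by
a bound, uniform in $\cX$, on the annihilators of $u^\infty$-torsion in
prismatic cohomology, both integrally and modulo powers of $p$.

The proof in this note needs neither the decomposition nor the uniform bound.
Let $a$ and $m$ be the crystalline and the \'etale exponent.
Finite generation of prismatic cohomology, together with the fact that
its Frobenius is an isogeny, gives a distinguished polynomial $f \in W[u]$
such that
\[
p^m \cdot f \cdot \bigl(E\,\varphi(E) \cdots \varphi^{N-1}(E)\bigr)^{j}
\in (p^a, u^{p^N}) \qquad \text{for all } N.
\]
Here $E$ is the Eisenstein polynomial of a uniformizer and $j = 2i+1$.
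We make no attempt to bound $f$. It does not depend on $N$, and so it becomes
negligible as $N$ grows: if $ej < p^n(p-1)$ and $N$ is large, the left hand
side has a coefficient of valuation $m+jn$ in some degree below $p^N$,
whatever $f$ is. Hence $a \leq m+jn$.

Several ingredients come from earlier work. Comparing an annihilator with its
Frobenius pullback is an idea of Li--Liu \cite[Section 3]{LL23}, and Gabber--Li
iterate this comparison modulo growing powers of $u$ in
\cite[Subsection 2.1]{GL25}. Such iteration is a form of Dwork's trick,
and the products of the $\varphi^r(E)$ are familiar from \cite{Kis06}.
Our coefficient computation is a polynomial counterpart of the Newton polygon
computation in $A_{\inf}$ of \cite[Lemma 4.1]{GL25}. The new step is to apply
these ideas to the whole $p$-power torsion in the cohomology modulo $u^{p^N}$,
and to let $N$ tend to infinity.

Section \ref{CA section} contains the algebra, and Section
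\ref{prismatic section} states the standard properties of prismatic cohomology
that we use. In Section \ref{application section} we deduce Theorem
\ref{intro main}. We then show that $j = i-1$ works too, which lowers the
constant to at most a third of the one in \cite{GL25}.

\subsection*{Notations and Conventions}
We write $\varphi$ for the endomorphism of $\fS \coloneqq W[\![u]\!]$ that
extends the Frobenius of $W$ and sends $u$ to $u^p$. It is finite free, so
$\varphi^*$ is exact. The localization $\fS_{(p)}$ is a DVR with uniformizer
$p$. Fix a uniformizer $\pi$ of $K$; its minimal polynomial $E \in W[u]$ is
Eisenstein of degree $e$, and $\fS/E = \cO_K$. A polynomial in $W[u]$ is
\emph{distinguished} if it is monic and its other coefficients are divisible by
$p$; this includes the polynomial $1$. The valuation on $C$ is normalized so
that $p$ has valuation $1$.

For a complex $D$ of $\fS$-modules and $q \geq 1$, we put
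$D/u^q \coloneqq D \otimes^L_{\fS} \fS/u^q$. There is an exact sequence,
natural in $D$:
\begin{equation}
\label{UCT}
0 \to \rH^i(D)/u^q\rH^i(D) \to \rH^i(D/u^q) \to \rH^{i+1}(D)[u^q] \to 0.
\end{equation}

\section{A commutative algebra argument}
\label{CA section}

The argument takes place in the setting below.

\begin{situation}
\label{situation}
Let $D$ be a perfect complex of $\fS$-modules with a map
$F \colon \varphi^*D \to D$, and let $i, j \geq 0$ be integers.
Assume that, for every $q \geq 1$, the kernel of
\[
F \colon \rH^i\bigl((\varphi^*D)/u^q\bigr) \to \rH^i(D/u^q)
\]
is killed by $E^j$. We set
\[
a \coloneqq \exp\bigl(\rH^i(D/u)[p^\infty]\bigr), \qquad
m \coloneqq \exp\bigl(\rH^i(D)_{(p)}[p^\infty]\bigr),
\]
and, for $N \geq 0$,
\[
T_N \coloneqq \rH^i(D/u^{p^N})[p^\infty], \qquad
P_N \coloneqq \prod_{r=0}^{N-1} \varphi^r(E)^j.
\]
\end{situation}

We want to bound $a-m$. The first lemma relates the modules $T_N$ to $m$,
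and the second relates them to $a$.

\begin{lemma}
\label{generic lemma}
There is a distinguished polynomial $f$ such that $p^m f$ kills $T_N$ for
all $N$.
\end{lemma}

\begin{proof}
Put $M = \rH^i(D)$. The $\fS_{(p)}$-module $M_{(p)}$ is the direct sum of a
finite free module and a module killed by $p^m$, so multiplication by $p^m$
on it factors through the free summand. Clearing denominators, we find
$g \in \fS \setminus (p)$ such that multiplication by $p^m g$ on $M$ factors
through a finite free $\fS$-module. Since $\fS/u^q$ has no $p$-torsion,
$p^m g$ kills $(M/u^qM)[p^\infty]$ for every $q$.

Choose $b$ such that $u^b$ kills the finitely generated module
$\rH^{i+1}(D)[u^\infty]$. By \eqref{UCT}, the element $p^m g u^b$ kills every
$T_N$. By Weierstrass preparation, $gu^b$ is a unit times a distinguished
polynomial.
\end{proof}

\begin{lemma}
\label{Frobenius lemma}
The annihilator $J_N \subset \fS$ of $T_N$ satisfies
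$P_N J_N \subset (p^a, u^{p^N})$.
\end{lemma}

\begin{proof}
We use induction on $N$, starting from $P_0 = 1$ and $J_0 = (p^a,u)$.
As $\varphi$ is flat, the module $\varphi^*T_N$ is the $p$-power torsion of
$\rH^i((\varphi^*D)/u^{p^{N+1}})$, and its annihilator is $\varphi(J_N)\fS$.
Now $F$ maps this module to $T_{N+1}$ with kernel killed by $E^j$, so
$E^j J_{N+1} \subset \varphi(J_N)\fS$. Multiplying by $\varphi(P_N)$ gives
\[
P_{N+1}J_{N+1} \subset \varphi(P_N J_N)\fS \subset (p^a, u^{p^{N+1}}).
\qedhere
\]
\end{proof}

\begin{lemma}
\label{coefficient lemma}
Let $f$ be any distinguished polynomial, and let $n \geq 0$ be an integer with
$ej < p^n(p-1)$. For all large $N$, there is a $t < p^N$ such that the
coefficient of $u^t$ in $fP_N$ has valuation $jn$.
\end{lemma}

\begin{proof}
Write $N = s+n$ and factor $fP_N = gh$ into the monic polynomials
\[
g = fP_s, \qquad h = \prod_{r=s}^{s+n-1}\varphi^r(E)^j.
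\]
Take $t = \deg g$. Then $t \leq \deg f + \frac{ej}{p-1}\,p^s$, which is less
than $p^{s+n}$ for large $s$.

The polynomial $\varphi^r(E)$ is Eisenstein of degree $ep^r$, so its roots in
$C$ have valuation $1/(ep^r)$. The roots of $f$ have positive (possibly
infinite) valuation. Thus, for large $s$, every root of $g$ has valuation
$> 1/(ep^s)$, while every root of $h$ has valuation $\leq 1/(ep^s)$.
Up to sign, the coefficient of $u^t$ in $gh$ is the elementary symmetric
function of degree $\deg h$ in the roots of $gh$, listed with multiplicity.
One of its terms is the product of the roots of $h$. Every other term replaces
some roots of $h$ by roots of $g$, and so has strictly larger valuation.
The coefficient therefore has the valuation of $h(0)$, which is $jn$.
\end{proof}

\begin{proposition}
\label{algebraic bound}
In Situation \ref{situation}, we have $a \leq m+jn$ for every integer
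$n \geq 0$ with $ej < p^n(p-1)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{generic lemma} and \ref{Frobenius lemma}, we have
$p^m f P_N \in (p^a,u^{p^N})$ for all $N$. In other words, $p^a$ divides the
coefficients of $p^m fP_N$ in all degrees below $p^N$. For large $N$ one of
these coefficients has valuation $m+jn$, by Lemma \ref{coefficient lemma}.
\end{proof}

\section{Some input from prismatic cohomology}
\label{prismatic section}

From here on, $D \coloneqq \RG_{\Prism}(\cX/\fS)$ is the prismatic cohomology of
$\cX$ relative to the Breuil--Kisin prism $(\fS,(E))$, and
$F \colon \varphi^*D \to D$ is its linearized Frobenius.
A compatible system of $p$-power roots of $\pi$ defines an element $\pi^\flat$
of the tilt $C^\flat$. We make $W(C^\flat)$ an $\fS$-algebra through the
Frobenius on $W$ and $u \mapsto [\pi^\flat]^p$.

\begin{theorem}[Bhatt--Morrow--Scholze, Bhatt--Scholze]
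\label{facts}
The complex $D$ is perfect, and:
\begin{enumerate}
\item $(D/u) \otimes_{W,\varphi} W \simeq \RG_{\crys}(\cX_k/W)$;
\item $D \otimes^L_{\fS} W(C^\flat) \simeq
\RG_{\et}(\cX_C,\Zp) \otimes^L_{\Zp} W(C^\flat)$;
\item for each $r \geq 0$ there is an $\fS$-linear map
$V_r \colon \rH^r(D) \to \rH^r(\varphi^*D)$ with $V_r \circ F = E^r$.
\end{enumerate}
\end{theorem}

Perfectness is the last assertion of \cite[Theorem 1.8]{BS22}.
Item (1) combines parts (1) and (5) of that theorem, and item (3) is its
part (6). Item (2) is the \'etale comparison \cite[Theorem 1.8.(iv)]{BMS1} for
$A_{\inf}$-cohomology, which is a base change of $D$ by
\cite[Theorems 1.8.(5) and 17.2]{BS22}.

\begin{proposition}
\label{geometric situation}
The pair $(D,F)$ is as in Situation \ref{situation} with $j = 2i+1$, and
\[
a = \exp\bigl(\rH^i_{\crys}(\cX_k/W)_{\tors}\bigr), \qquad
m = \exp\bigl(\rH^i_{\et}(\cX_C,\Zp)_{\tors}\bigr).
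\]
\end{proposition}

\begin{proof}
The map $F$ takes the sequence \eqref{UCT} for $\varphi^*D$ to the one for $D$.
The maps $V_i$ and $V_{i+1}$ show that its kernel is killed by $E^i$ on the left
term and by $E^{i+1}$ on the right term. So its kernel on the middle term is
killed by $E^{2i+1}$.

The formula for $a$ follows from Theorem \ref{facts}.(1), because $\varphi$ is
an automorphism of $W$. Next, $\fS \to W(C^\flat)$ is injective modulo $p$, so
it extends to $\fS_{(p)}$. Both $\fS_{(p)} \to W(C^\flat)$ and
$\Zp \to W(C^\flat)$ are extensions of DVRs with uniformizer $p$. Base change
along them is exact and preserves the exponent of the torsion, so the formula
for $m$ follows from Theorem \ref{facts}.(2).
\end{proof}

\section{Applications}
\label{application section}

We can now prove the theorem of Gabber and Li.

\begin{theorem}
\label{main}
The inequality of Theorem \ref{intro main} holds with $c(e,i) = (2i+1)n$,
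where $n$ is the least integer such that $e(2i+1) < 2^n$.
\end{theorem}

\begin{proof}
Since $2^n \leq p^n(p-1)$, this follows from Propositions
\ref{algebraic bound} and \ref{geometric situation}.
\end{proof}

\subsection*{A smaller constant}
The proof of Theorem \ref{intro main} is complete, and what follows only
improves the constant. The next lemma is a variant modulo $u^q$ of an
observation of Li--Liu \cite[Proposition 3.2]{LL23}; see also
\cite[Proposition 3.2]{GL25}.

We need two more facts about the complex of sheaves $\Prism_{\cX/\fS}$ on
$\cX_{\et}$ whose derived global sections are $D$. They are the sheaf forms of
\cite[Theorems 1.8.(2) and 15.3]{BS22}. First, the generator $E$ gives
isomorphisms
$\cH^r(\Prism_{\cX/\fS} \otimes^L_{\fS} \fS/E) \cong \Omega^r_{\cX/\cO_K}$.
Second, the Frobenius is the composite of an isomorphism
$\varphi^*\Prism_{\cX/\fS} \simeq L\eta_E\Prism_{\cX/\fS}$ and the natural map
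$L\eta_E\Prism_{\cX/\fS} \to \Prism_{\cX/\fS}$.

\begin{lemma}
\label{better j}
If $i>0$, then $(D,F)$ is as in Situation \ref{situation} with $j = i-1$.
\end{lemma}

\begin{proof}
Represent $\Prism_{\cX/\fS}$ by a complex $(\cA,\partial)$ of $E$-torsion free
sheaves in degrees $\geq 0$. The truncation $\tau^{\geq 0}$ of a flat
resolution will do, as $\cH^0(\Prism_{\cX/\fS})$ has no $E$-torsion.
Then $F$ is obtained by applying $\RG(\cX,-)$ to the inclusion
$\eta_E\cA \subset \cA$, where
\[
(\eta_E\cA)^r = \{x \in E^r\cA^r \mid \partial x \in E^{r+1}\cA^{r+1}\}.
\]
Put $\cQ = \cA/\eta_E\cA$. The kernel in Situation \ref{situation} is a quotient
of $\rH^{i-1}(\cX,\cQ/u^q)$. Multiplication by $E^{i-1}$ on $\cQ$ factors through
$\cA/\cB$, where $\cB = \{x \in \cA \mid E^{i-1}x \in \eta_E\cA\}$.
So it is enough to show that $\rH^{i-1}(\cX,(\cA/\cB)/u^q) = 0$. This will
follow if $\cH^r(\cA/\cB)$ vanishes for $r<i$ and has no $u$-torsion for $r=i$.

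By definition we have $\cB^r = \cA^r$ for $r \leq i-2$, and
\[
\cB^{i-1} = \{x \mid \partial x \in E\cA^i\}, \quad
\cB^{i} = \{x \in E\cA^i \mid \partial x \in E^2\cA^{i+1}\}, \quad
\cB^{i+1} \subset E^2\cA^{i+1}.
\]
Hence $\cA/\cB$ has no nonzero cocycles in degrees below $i$. In degree $i$,
sending the class of $x$ to the class of $x$ defines a map
\[
\cH^i(\cA/\cB) \to \cH^i(\cA/E\cA) \cong \Omega^i_{\cX/\cO_K}.
\]
This map is injective: if $\partial x \in \cB^{i+1}$ and locally
$x = Ey + \partial z$, then $\partial(Ey) \in E^2\cA^{i+1}$, so $Ey \in \cB^i$.
Finally $u$ acts on $\Omega^i_{\cX/\cO_K}$ as $\pi$, and thus injectively.
\end{proof}

\begin{theorem}
\label{sharper}
Let $i>0$ and $n \geq 0$ be integers with $e(i-1) < p^n(p-1)$. Then
\[
\exp\bigl(\rH^i_{\crys}(\cX_k/W)_{\tors}\bigr) \leq
\exp\bigl(\rH^i_{\et}(\cX_C,\Zp)_{\tors}\bigr) + (i-1)n.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{better j} we may apply Proposition \ref{algebraic bound} with
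$j=i-1$. The numbers $a$ and $m$ were identified in Proposition
\ref{geometric situation}.
\end{proof}

\begin{remark}
Let $n_j$ be the least $n \geq 0$ with $ej < p^n(p-1)$. The constant in the
proof of \cite[Theorem 4.8]{GL25} is $2d(e,i-1)+d(e,i)$, for explicit numbers
$d(e,j) \geq j n_j$. It is thus at least three times the constant
$(i-1)n_{i-1}$ of Theorem \ref{sharper}. For $p=2$, $e=1$ and $i=2$ our constant
is $1$. This value is attained by the surface over $\mathbb{Z}_2$ in
\cite[Section 2]{BMS1}, which has torsion in $\rH^2_{\crys}$ and none in
\'etale cohomology. We do not know whether the constant is optimal in general.
\end{remark}

\end{document}
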